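\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathrm{dist}}

\title{The Death--Birth Moran Process Absorbs in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the death--Birth Moran process, also called the biased voter process, a random vertex of a graph repeatedly copies the type of a neighbour, preferring mutants by a factor of~$r$. On a connected graph, one type eventually takes over.

We determine how long this takes in the worst case. For every fixed $r\ne1$, the expected absorption time on a connected undirected $n$-vertex graph is $O(n^2)$ from every initial state, and the cycle attains this order. The usual potential function gives only $O(n^3)$. We also answer the question of whether mixtures of death--Birth and Birth--death updating absorb in polynomial time on all undirected graphs. Every proper mixture other than the even one can take exponential time, even on trees of maximum degree four.
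\end{abstract}

\section{Introduction}

Lieberman, Hauert and Nowak~\cite{LHN} proposed studying natural selection by running the Moran process on a graph. Each vertex is either a ``mutant'', with fitness $r>0$, or a ``non-mutant'', with fitness~$1$. We regard $r$ as a constant. All graphs in this paper are simple, undirected and connected.

Two update rules are in common use. In a \emph{Birth--death} step, a vertex is selected in proportion to fitness and passes its type to a uniformly random neighbour. In a \emph{death--Birth} step~\cite{OHLN}, a uniformly random vertex takes the type of one of its neighbours, selected in proportion to fitness. The second rule also serves as a model of opinion dynamics in which one opinion is more persuasive than the other~\cite{DKPT}. Under either rule, the process ends in ``fixation'' or ``extinction'' of the mutants. The number of steps this takes is the \emph{absorption time}.

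\subsection{Absorption time}

Goldberg, Lapinskas and Richerby~\cite{GLR} proved that, for $r\neq1$, the Birth--death process absorbs in $n^{3+o(1)}$ expected steps on every $n$-vertex graph, and that some graphs need $\Omega(n^3)$ steps. They do not consider death--Birth updating. For that rule, polynomial bounds were given by Durocher, Karras, Pavlogiannis and Tkadlec~\cite{DKPT}; see also~\cite{BHMN}. The usual potential function is the sum of the degrees of the mutants. It leads to a bound of $O(nm)$ on graphs with $m$ edges, and so to $O(n^3)$ in the worst case. We know of no better general bound. Our main result removes the dependence on~$m$.

\begin{theorem}\label{thm:main}
For every positive $r\ne1$ there is a constant $C_r$ such that, on every connected $n$-vertex graph and from every initial state, the expected absorption time of the death--Birth process with fitness~$r$ is at most $C_rn^2$.
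\end{theorem}

The order of magnitude cannot be improved.

\begin{theorem}\label{thm:cycle}
Let $r>1$. On the $n$-vertex cycle with one initial mutant, the expected absorption time of the death--Birth process is at least $\frac{r-1}{4r}n(n-1)$.
\end{theorem}

Exchanging the two types replaces $r$ by $1/r$. So the worst case over graphs and initial states is $\Theta(n^2)$ for every $r\neq1$.

The proof of Theorem~\ref{thm:main} builds on the main idea of~\cite{GLR}. A potential with a forward bias keeps that bias when its terms are discounted by slowly varying weights. If its jumps are small, the bias also survives an exponential change of scale. In~\cite{GLR} these facts are used to bound the time spent at ``barriers'', the bottlenecks at which the process stalls.

Our obstacle is different from theirs. A clique on $k$ vertices carries about $k^2$ units of degree potential, but about $k$ units suffice to capture it. The remaining units must be discounted, and the places where this is needed depend on the current state. We construct a potential that does this with the loss of a factor $\log n$ (Section~\ref{sec:pot}). We then remove that factor by discounting a second time, with weights that vary slowly in a metric defined by the process itself (Section~\ref{sec:barriers}). The first stage already bounds the number of \emph{active} steps, those that change the state. These are the only steps that a simulation needs to sample~\cite{CIN}.

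\begin{theorem}\label{thm:active}
Under the hypotheses of Theorem~\ref{thm:main}, the expected number of active steps is $O(n\log n)$.
\end{theorem}

\subsection{Mixed updating}

Brewster, Huang, Mitzenmacher and Nowak~\cite{BHMN} study the \emph{$\mu$-mixed process}, in which each step is a Birth--death step with probability~$\mu$ and a death--Birth step otherwise. They prove that absorption takes polynomial time when $\mu=1/2$, and for every $\mu$ on certain classes of graphs. This leaves open whether it takes polynomial time in general. It does not, for any other proper mixture.

\begin{theorem}\label{thm:mixed}
For every $\mu\in(0,1)\setminus\{1/2\}$, there are $r_0>1$ and an infinite family of trees of maximum degree~$4$ with the following property. For all $r\in[1,r_0]$, the $\mu$-mixed process with one uniformly random initial mutant has expected absorption time $e^{\Omega(n)}$.
\end{theorem}

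\subsection{Related work}

The use of a degree-based potential to bound absorption time is due to D\'iaz \emph{et al.}~\cite{DGMRSS}. When $r=1$, the death--Birth process is the voter model. Its absorption time is $O(n^4)$ by a theorem of Oliveira~\cite{Oli}.

Synchronous relatives of our process have also been studied. Berenbrink, Giakkoupis, Kermarrec and Mallmann-Trenn~\cite{BGKM} bound the consensus time of a biased voter model on regular graphs in terms of conductance. Cooper, Radzik and Rivera~\cite{CRR} apply the degree potential to a biased infection process with a persistent source, obtaining a bound of $O(m+\Delta^2\log n)$ rounds for maximum degree~$\Delta$. (A round corresponds to $n$ of our steps.)

We borrow two further tools. Lemma~\ref{lem:corr} rests on the standard two-point calculation for voter models. Lemma~\ref{lem:cover} uses the exponentially shifted distances of Miller, Peng and Xu~\cite{MPX}; see Tung and Ueltzen~\cite{TU} for related covers of linear total size.

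\section{Preliminaries and notation}

Until the end of Section~\ref{sec:abs}, we fix $r>1$, a graph $G=(V,E)$ with $n\geq3$ vertices, and an initial state. We write $d(y)$ for the degree of~$y$. The letter $C$ denotes a positive constant that depends only on~$r$ and may change from line to line, and $X\lesssim Y$ means $X\le CY$.

A state is a vector $\xi\in\{0,1\}^V$, where $\xi_y=1$ if $y$ is a mutant. The absorbing states are $\zero$ and~$\one$. We work in continuous time, updating each vertex at rate~$1$. The expected number of steps is then $n$ times the expected duration, so we must show that the latter is $O(n)$.

A vertex $y$ with $k$ mutant neighbours is a mutant after an update with probability $q_y=rk/(rk+d(y)-k)$. It therefore flips at rate $\sigma_y=|q_y-\xi_y|$. For an edge $xy$, let
\[
\rho_{xy}=|\xi_x-\xi_y|+\sigma_x+\sigma_y\le3 .
\]
Write $\xi^x$ for $\xi$ with $x$ flipped. The \emph{drift} and the \emph{downward variation} of a function $F$ of the state are
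\[
\cL F=\sum_x\sigma_x\big(F(\xi^x)-F(\xi)\big),\qquad
\cD F=\sum_x\sigma_x\max\{F(\xi)-F(\xi^x),0\}.
\]
For example, $\cL\xi_y=q_y-\xi_y$. If $F$ vanishes at $\zero$ and $\one$, we write $\tot F=\E\int_0^\infty F(\xi(s))\,ds$. This is finite, since the chain is finite and absorbing. Dynkin's formula gives, for every~$F$,
\begin{equation}\label{eq:dynkin}
\tot{\cL F}\le\max F-\min F .
\end{equation}

\begin{definition}\label{def:smooth}
Let $\gamma=\min\{\sqrt r,3/2\}$. A function $f\colon V\to(0,1]$ is \emph{smooth} if $f(x)\le\gamma f(y)$ whenever $x$ and $y$ are adjacent. Given such an~$f$, let $c_{xy}=\min\{f(x),f(y)\}$ for $xy\in E$, and $c_{xy}=0$ otherwise. Let $\pi_y=\sum_xc_{xy}$ and $P_{yx}=c_{xy}/\pi_y$. Finally, let
\[
p_y=(P\xi)_y,\qquad v_y=p_y(1-p_y),\qquad h_y=|p_y-\xi_y| .
\]
\end{definition}

Since $f(y)/\gamma\le c_{xy}\le f(y)$ on edges, we have $P_{yx}\le2/d(y)$. Also, $P_{yx}\le2/3$ unless $y$ is a leaf. If $0<p_y<1$, the odds $q_y/(1-q_y)$ are $s$ times the odds $p_y/(1-p_y)$ for some $s\in[\sqrt r,r^2]$. Thus $q_y=sp_y/(1+(s-1)p_y)$, and this also holds when $p_y\in\{0,1\}$. Writing $\delta=1-r^{-1/2}$, we obtain
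\begin{equation}\label{eq:basic}
p_y+\delta v_y\le q_y\le r^2p_y,\qquad r^{-2}h_y\le\sigma_y\le r^2h_y,\qquad v_y=h_y(1-h_y).
\end{equation}
When only one vertex $y$ is under discussion, we omit the subscript. For example, $P\sigma$ then means $(P\sigma)_y$.

\section{Drift and potential}\label{sec:pot}

Throughout this section, $f$ is a fixed smooth function.

\subsection{Potential lemmas}

Selection has no effect on a vertex whose neighbours all agree, even though that vertex may flip. Our first lemma supplies a correction term which turns such flips into drift.

\begin{lemma}\label{lem:corr}
Let $\Theta_y=-h_y/8$ if $y$ is a leaf, and $\Theta_y=6v_y-h_y$ otherwise. Then $\cL\Theta\geq(\sigma-P\sigma)/8$ at a leaf, and $\cL\Theta\geq\sigma+P\sigma-Cv$ at every other vertex.
\end{lemma}
\begin{proof}
For $x\ne z$ we have $\cL|\xi_x-\xi_z|=(\sigma_x+\sigma_z)(1-2|\xi_x-\xi_z|)$. Since $h_y=\sum_xP_{yx}|\xi_x-\xi_y|$, it follows from~\eqref{eq:basic} that
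\[
\cL h\le P\sigma+\sigma(1-2h)=P\sigma-\sigma+2\sigma(1-h)\le P\sigma-\sigma+2r^2v .
\]
At a leaf, $v=0$ and we are done. Otherwise, we use $v_y=\frac12\sum_{x\ne z}P_{yx}P_{yz}|\xi_x-\xi_z|$, where the sum is over ordered pairs. This gives
\[
\cL v\geq\sum_xP_{yx}(1-P_{yx})\sigma_x-4v\geq\tfrac13P\sigma-4v,
\]
and the result follows.
\end{proof}

Next we analyse a potential that counts the mutant neighbours of $y$ in full until $p_y$ reaches a threshold, and discounts them after that. We use the word \emph{current} for a family of functions $J_{xy}=-J_{yx}$ of the state, indexed by adjacent pairs. Currents cancel when summed over the whole graph.

\begin{lemma}\label{lem:block}
Let $t\colon V\to(0,1]$ and $\Gamma_y=t_yp_y+(1-t_y)\min\{p_y,t_y\}$. There is a current $J$ such that
\[
\pi_y\cL\Gamma_y\geq\pi_y(\mathsf R_y-\mathsf E_y)+\sum_xJ_{xy},
\]
where
\begin{align*}
\mathsf R&=\begin{cases}\min\{q,t\}-p&\text{if }p<t,\\ t(1-p)-(Pt)(1-q)&\text{if }p\geq t,\end{cases}\\
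\mathsf E&=\begin{cases}\min\{P\sigma,\,Pt+p\}&\text{if $t<1$ and $|p-t|<2/d(y)$},\\0&\text{otherwise.}\end{cases}
\end{align*}
Moreover, writing $m_y=\min\{q_y,t_y\}(1-q_y)$,
\begin{equation}\label{eq:J}
|J_{xy}|\le c_{xy}\big(m_x+m_y+(t_x+t_y)|q_x-q_y|\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde q_x=\min\{q_x,t_x\}$. Fix~$y$, and let $\chi$ be $1$ if $p<t$ in the current state and $0$ otherwise. We have $\cL p=Pq-p$. We claim that, if $t<1$,
\begin{equation}\label{eq:min}
\cL\min\{p,t\}\geq\chi(P\tilde q-p)-\mathsf E .
\end{equation}
A flip changes $p$ by at most $2/d(y)$. So if $|p-t|\geq2/d(y)$, the left-hand side equals $\chi(Pq-p)$, which suffices. In general, it differs from $\chi(Pq-p)$ by at most $P\sigma$. It is also at least $-\cD p\geq-p$, whereas $\chi(P\tilde q-p)\le Pt$. This proves~\eqref{eq:min}.

Let $F_{xy}=t_yq_x+(1-t_y)\tilde q_x$ and $J_{xy}=c_{xy}(F_{xy}-F_{yx})$. Since $\chi P\tilde q\geq P\tilde q-(1-\chi)Pt$, we get
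\[
\cL\Gamma\geq\sum_xP_{yx}F_{xy}-tp-(1-t)\big(\chi p+(1-\chi)Pt\big)-\mathsf E .
\]
Now $\sum_xP_{yx}F_{yx}=(Pt)q+(1-Pt)\tilde q$. It therefore suffices to show that
\[
(Pt)q+(1-Pt)\tilde q-tp-(1-t)\big(\chi p+(1-\chi)Pt\big)\geq\mathsf R .
\]
If $\chi=1$, the left-hand side is at least $\tilde q-p$. If $\chi=0$, then $\tilde q=t$ and equality holds.

Finally, $F_{xy}=(t_x+t_y-t_xt_y)q_x+(1-t_y)(\tilde q_x-q_xt_x)$ and $0\le\tilde q_x-q_xt_x\le m_x$. This gives~\eqref{eq:J}.
\end{proof}

\subsection{A discounted potential function}

We now average over a family of thresholds, which makes the error $\mathsf E$ small. The thresholds will satisfy $Pt\le(1+\epsilon)t$, so that $\mathsf R$ is never very negative. The small loss from thresholds below $p$ is then covered by the gain from thresholds above it.

\begin{lemma}\label{lem:pot}
There is a constant $K\geq4$, depending only on~$r$, for which the following holds. Let $\ell\geq1$, and let $a_y\geq\max\{K/d(y),e^{-\ell}\}$ for all~$y$. Then there are numbers $\alpha_y\in[\min\{a_y,1\},1]$ with $\sum_y\pi_y\alpha_y\lesssim\ell\sum_y\pi_ya_y$, functions $\lambda_y$ and $g_y\geq\pi_y\alpha_y\sigma_y$ of the state with $g_y(\zero)=g_y(\one)=0$, and a current~$j$, with the following properties. In \textup{(P5)} and \textup{(P6)}, $W\colon V\to[0,\infty)$ is arbitrary.
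\begin{enumerate}[({P}1)]
\item $\cL\lambda_y\geq g_y/C+\sum_xj_{xy}$.
\item $\cD\lambda_y\lesssim g_y$.
\item Flipping $x$ changes $\lambda_x$ by at most $\pi_x$, and every other $\lambda_y$ by at most $Cc_{xy}$.
\item $|\lambda_y|\lesssim\pi_y\alpha_y$ and $|\lambda_y-\xi_y\lambda_y(\one)|\lesssim\ell g_y$.
\item $|j_{xy}|\lesssim c_{xy}\rho_{xy}$ and $\sum_{xy\in E}\min\{W_x,W_y\}|j_{xy}|\lesssim\ell\sum_yW_yg_y$.
\item If $H\subseteq E$ satisfies $\sum_{x:xy\in H}c_{xy}\le\pi_ya_y$ for all~$y$, then
\[\sum_{xy\in H}\min\{W_x,W_y\}c_{xy}\rho_{xy}\lesssim\sum_yW_yg_y .\]
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $K$ and a constant $\kappa\in(0,1]$ at the end of the proof of~(P1). Until then, implicit constants do not depend on them. Let
\[
\epsilon=\frac1{K\ell},\qquad A=\sum_{k\geq0}(1+\epsilon)^{-k}P^ka,\qquad\alpha_y=\min\{A_y,1\}.
\]
Then $A\geq a$ and $PA=(1+\epsilon)(A-a)$, so $P\alpha\le2\alpha$. Since $\pi$ is stationary for~$P$, we have $\sum_y\pi_yA_y=(1+K\ell)\sum_y\pi_ya_y$.

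For $\theta\geq1$, apply Lemma~\ref{lem:block} with $t^\theta_y=\min\{\theta A_y,1\}$, and mark the resulting objects with a superscript~$\theta$. Let $\nu$ be the measure on $[1,\infty)$ with density $\theta^{-3}+\ell^{-1}\theta^{-2}$, and let $T(u)=\nu([u,\infty))$. Thus $T(u)=\frac1{2u^2}+\frac1{\ell u}$ for $u\geq1$, and $T(u)=T(1)\le3/2$ for $u\le1$. For $u\geq0$,
\begin{equation}\label{eq:T}
T(2u)\geq T(u)/4\qquad\text{and}\qquad T(u-1/2)\le4T(u).
\end{equation}
Put $u_y=p_y/A_y$. At every vertex,
\begin{equation}\label{eq:nu}
\int t^\theta d\nu\le3\alpha,\qquad
\int\min\{p,t^\theta\}\,d\nu\le3\ell\,pT(u),\qquad
T(u)\le3\alpha\ \text{ if }p>\tfrac12 .
\end{equation}
The first bound is trivial if $A\geq1$. Otherwise, the integral is at most $A+A(1+\log(1/A))/\ell$, and $A\geq e^{-\ell}$. The second follows from the first and from $\ell pT(u)\geq\min\{p,\alpha\}$. The third follows from $T(u)\le\frac32\min\{1,1/u\}$. Now define
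\begin{align*}
\lambda_y&=\pi_y\Big(\int\Gamma_y^\theta\,d\nu+\kappa\alpha_y\Theta_y\Big),\\
B_y&=v_yT(u_y)+(1-p_y)\min\{p_y,a_y\}+\alpha_yv_y,\\
g_y&=\pi_yB_y+\pi_y\alpha_y\big(\sigma_y+(P\sigma)_y\big).
\end{align*}

\medskip\noindent\textbf{(P1).} We first show that
\begin{equation}\label{eq:R}
\int\mathsf R^\theta d\nu\geq B/C-3B/K .
\end{equation}
Both sides vanish if $p\in\{0,1\}$, so suppose $0<p<1$. If $\theta>u$, then $t^\theta>p$ and $\mathsf R^\theta\geq0$. If $\theta\geq2u$, then $t^\theta\geq p+v$, so $\mathsf R^\theta\geq\delta v$. By~\eqref{eq:T}, the values $\theta>u$ contribute at least $\delta vT(u)/4$.

If $\theta\le u$, then $t=t^\theta=\theta A\le p$ and $Pt\le(t-\theta a)+\epsilon t$, where $t-\theta a\geq0$. By~\eqref{eq:basic} we have $1-q\le(1-p)(1-\delta p)$. Hence
\[
\mathsf R^\theta\geq(1-p)\big(t-(t-\theta a)(1-\delta p)-\epsilon t\big)
\geq(1-p)\big(\max\{a,\delta p\alpha\}-\epsilon t\big).
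\]
By~\eqref{eq:nu}, the terms $(1-p)\epsilon t$ integrate to at most $3vT(u)/K$. If $u\geq2$, then~\eqref{eq:R} follows because $\nu([1,2])\geq3/8$. If $u<2$, it follows because $T(u)\geq1/8$ and so $B\lesssim vT(u)$.

Next, suppose $\mathsf E^\theta\ne0$. Then $t^\theta=\theta A$ and $|\theta-u|<2/(d(y)A)\le2/K\le1/2$. Thus $u\geq1/2$, so $t^\theta\le2p$ and $Pt^\theta+p\le5p$. The density of $\nu$ at such a $\theta$ is at most $2T(\theta)\le8T(u)$. We use $\mathsf E^\theta\le5p$ if $p\le1/2$, and $\mathsf E^\theta\le P\sigma$ together with~\eqref{eq:nu} otherwise. This gives
\begin{equation}\label{eq:E}
\int\mathsf E^\theta d\nu\lesssim(B+\alpha P\sigma)/K .
\end{equation}

For each leaf $y$ with neighbour~$x$, put $j'_{yx}=-j'_{xy}=c_{xy}\sigma_x/4$, and let $j'$ vanish on all other edges. Here $x$ is not a leaf, since $n\geq3$. Leaves have $\alpha_y=1$, so at any non-leaf~$x$,
\[
\sum_yj'_{yx}\le\pi_x(P\alpha)_x\sigma_x/4\le\pi_x\alpha_x\sigma_x/2 .
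\]
Lemma~\ref{lem:corr} therefore gives, at every vertex~$y$,
\begin{equation}\label{eq:Theta}
\pi\alpha\,\cL\Theta\geq\pi\alpha(\sigma+P\sigma)/8-C\pi B+\sum_xj'_{xy}.
\end{equation}
Let $j=\int J^\theta d\nu+\kappa j'$. Then (P1) follows from Lemma~\ref{lem:block} and~\eqref{eq:R}--\eqref{eq:Theta}, on choosing first $\kappa$ small and then $K$ large.

\medskip\noindent\textbf{(P2).} The terms $t^\theta p$ and $\alpha\Theta$ contribute at most $C\pi\alpha(\sigma+P\sigma)$. A flip can decrease $(1-t^\theta)\min\{p,t^\theta\}$ only if $\theta>u-1/2$, so these terms contribute at most $4\pi T(u)\cD p$. We have $\cD p\le\min\{p,P\sigma\}$. So $T(u)\cD p$ is at most $2vT(u)$ if $p\le1/2$, and at most $3\alpha P\sigma$ otherwise.

\medskip\noindent\textbf{(P3).} This is immediate, since flipping $x$ changes $p_y$ by $c_{xy}/\pi_y$.

\medskip\noindent\textbf{(P4).} We have $0\le\Gamma^\theta\le2t^\theta$ and $|\Theta|\le7h\lesssim\sigma$, which gives the first bound. Also,
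\[
|\Gamma^\theta-\xi\,\Gamma^\theta(\one)|\le|\Gamma^\theta-p\,\Gamma^\theta(\one)|+2t^\theta h\le(1-p)\min\{p,t^\theta\}+2t^\theta h .
\]
Integrating and applying~\eqref{eq:nu} gives the second.

\medskip\noindent\textbf{(P5).} By~\eqref{eq:J}, $|j_{xy}|\le k_{xy}+k_{yx}$, where
\[
k_{xy}=c_{xy}\Big(\int m_y^\theta\,d\nu+3\alpha_y|q_x-q_y|+\alpha_y\sigma_x\Big).
\]
The first bound holds because $m_y^\theta\le q_y(1-q_y)\le\sigma_y$ and $|q_x-q_y|\le\rho_{xy}$. For the second, \eqref{eq:basic} and~\eqref{eq:nu} give $\int m^\theta d\nu\lesssim\ell vT(u)$, and $\sum_xP_{yx}\rho_{xy}=h+\sigma+P\sigma$. Hence $\sum_xk_{xy}\lesssim\ell g_y$, and we charge $k_{xy}$ to~$y$.

\medskip\noindent\textbf{(P6).} Write $\rho_{xy}$ as the sum of $\xi_x(1-\xi_y)+\sigma_y$, which we charge to~$y$, and the symmetric term, which we charge to~$x$. By hypothesis,
\[
\sum_{x:xy\in H}c_{xy}\big(\xi_x(1-\xi_y)+\sigma_y\big)\le\pi\big((1-\xi)\min\{p,a\}+\alpha\sigma\big).
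\]
If $\xi=0$, then $p\le\sigma$, so $\min\{p,a\}\le(1-p)\min\{p,a\}+\alpha\sigma$. Thus the right-hand side is at most $2g_y$.
\end{proof}

Summing (P1) over all vertices and applying~\eqref{eq:dynkin} and (P4), we obtain
\begin{equation}\label{eq:crude}
\sum_y\tot{g_y}\lesssim\sum_y\pi_y\alpha_y\lesssim\ell\sum_y\pi_ya_y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:active}]
We may assume that $r>1$ and $n\geq3$. Take $f=1$, $\ell=\log n$ and $a_y=K/d(y)$. Then $g_y\geq\sigma_y$. The expected number of active steps is $\sum_y\tot{\sigma_y}$, which is $O(n\log n)$ by~\eqref{eq:crude}.
\end{proof}

\section{Barriers}\label{sec:barriers}

\subsection{Proof sketch}

We will cover $G$ by pieces of the following kind, and treat each piece separately.

\begin{definition}
A set $Q\subseteq V$ is a \emph{$Z$-patch} if there are a vertex $o\in Q$ and a smooth function $f$ such that:
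\begin{enumerate}[({Q}1)]
\item every vertex of $Q$ is joined to $o$ by a path in $Q$ of length at most $\sqrt Z$;
\item $f\geq1/2$ on~$Q$;
\item $\sum_{y\in V}f(y)^{1/4}\le Z$.
\end{enumerate}
\end{definition}

Our goal is Lemma~\ref{lem:patch}, which says that a $Z$-patch contains both types for expected time $O(Z)$. Inequality~\eqref{eq:crude} would give $O(Z\log Z)$.

Call an edge $xy$ a barrier if $\tot{\rho_{xy}}$ exceeds some level~$R$. We divide the potential into regions, using weights that vary slowly across all other edges. The vertices of a region rarely disagree, so its potential is nearly always close to one of its two absorbing values. We flatten the potential between those values, which shrinks its range by a factor of $\log Z$.

After flattening, the currents across barriers no longer cancel exactly. However, they fail to cancel only while a region is changing type, and this takes time $R\,(\log Z)^{O(1)}$. So the damage comes almost entirely from barriers whose level is close to~$R$. It follows that either the total cost of the barriers is $O(Z)$, or a constant fraction of it disappears when we raise $R$ a little. After $O(\log\log Z)$ increases the cost is $O(Z)$, and $R$ is still much smaller than~$Z$.

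\subsection{Flattened potential functions}

For the rest of the section, fix a $Z$-patch $Q$ with its vertex $o$ and function~$f$. We assume that $Z$ is sufficiently large in terms of~$r$, and we put $\ell=\log Z$.

Let $I=\{y\mid f(y)^{1/4}\geq Z^{-3}\}$. By smoothness and (Q3), $d(y)f(y)^{1/4}\le2Z$, so $\pi_y\le2Zf(y)^{3/4}$. Using (Q3) again,
\begin{equation}\label{eq:vol}
|I|\le Z^4,\qquad\sum_y\pi_y\le2Z^2,\qquad\sum_{y\notin I}\pi_y\le2Z^{-4}.
\end{equation}

\begin{definition}
An edge $xy$ is an \emph{$R$-barrier} if $\tot{\rho_{xy}}>R$. We write $H_R$ for the set of $R$-barriers, and call $X(R)=\sum_{xy\in H_R}c_{xy}\tot{\rho_{xy}}$ their \emph{cost}.
\end{definition}

These sets are deterministic. Let $H=H_{\ell^2}$, and apply Lemma~\ref{lem:pot} with
\[
a_y=\frac K{d(y)}+\frac1Z+\frac1{\pi_y}\sum_{x:xy\in H}c_{xy}.
\]
Then (P6) applies to every subset of~$H$. It also applies to every single edge, since $c_{xy}\le2\pi_y/d(y)\le\pi_ya_y$.

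\begin{lemma}\label{lem:apriori}
We have $X(\ell^2)\lesssim\ell Z$, $\ \sum_y\pi_ya_y\lesssim Z$ and $\sum_y(\pi_y\alpha_y+\tot{g_y})\lesssim\ell Z$.
\end{lemma}
\begin{proof}
By (Q3) and~\eqref{eq:vol}, $\sum_y\pi_ya_y\le(K+2)Z+2X(\ell^2)/\ell^2$. By (P6) and~\eqref{eq:crude},
\[
X(\ell^2)\lesssim\sum_y\tot{g_y}\lesssim\ell Z+X(\ell^2)/\ell .
\]
Since $\ell$ is large, this gives the first bound. The other two follow.
\end{proof}

\begin{definition}
A \emph{weight} is a function $w\colon V\to(0,1]$. Given a weight, let $\Lambda_w=\sum_yw(y)\lambda_y$ and
\[
M_w=Z^{-3}+\sum_yw(y)\Big(K'\pi_ya_y+\frac{\pi_y\alpha_y+\tot{g_y}}\ell\Big),
\]
where $K'$ is a large constant, depending only on~$r$, chosen in the next proof. Let $\psi_w\colon\mathbb R\to\mathbb R$ have derivative
\[
\psi_w'(s)=\min\Big\{1,\ \exp\Big(1-\frac{\min\{|s|,\,|s-\Lambda_w(\one)|\}}{M_w}\Big)\Big\}.
\]
We say that $w$ is \emph{undecided} in a given state if $\psi'_w(\Lambda_w)<1$.
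\end{definition}

The range of $\psi_w$ has length at most $8M_w$, and $\log\psi_w'$ is $(1/M_w)$-Lipschitz. The next lemma plays the role of the exponential supermartingale in~\cite{GLR}.

\begin{lemma}\label{lem:flat}
Let $R\geq\ell^2$. Let $(w_i)$ be a family of at most $Z^4$ weights with $\sum_iw_i\le1$, such that $|\log w_i(x)-\log w_i(y)|\le2/\ell^2$ for all $i$ and all $xy\in E\setminus H_R$. Let $W_y=\sum_iw_i(y)\psi'_{w_i}(\Lambda_{w_i})$. Then
\[
\sum_y\tot{W_yg_y}\lesssim Z+\sum_{xy\in H_R}c_{xy}\tot{\rho_{xy}|W_x-W_y|}.
\]
\end{lemma}
\begin{proof}
Let $w$ be one of the weights. Splitting the edges at $x$ into barriers and non-barriers, we have
\[
w(x)\pi_x\le w(x)\pi_xa_x+2\sum_yw(y)c_{xy}.
\]
Recall that $c_{xy}\le\pi_ya_y$. By (P3), a flip therefore changes $\Lambda_w$ by at most $C\sum_yw(y)\pi_ya_y\le\eta M_w$, where $\eta=C/K'$. We may assume that $\eta\le1/2$. Over such a distance, $\psi_w'$ changes by a factor between $1-\eta$ and $1+2\eta$. Hence
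\[
\cL\,\psi_w(\Lambda_w)\geq\psi_w'(\Lambda_w)\big((1-\eta)\cL\Lambda_w-3\eta\,\cD\Lambda_w\big).
\]
Let $\Psi=\sum_i\psi_{w_i}(\Lambda_{w_i})$. We have $\cD\Lambda_w\le\sum_yw(y)\cD\lambda_y$, and $j$ is a current. So if $K'$ is large enough, (P1) and (P2) give
\[
\cL\Psi\geq\frac1C\sum_yW_yg_y-\sum_{xy\in E}|j_{xy}|\,|W_x-W_y| .
\]
If $xy\notin H_R$, then $|W_x-W_y|\le3\ell^{-2}\min\{W_x,W_y\}$. By (P5), these edges contribute $O(1/\ell)\sum_yW_yg_y$ to the second sum, and the first term absorbs this. For $xy\in H_R$ we use $|j_{xy}|\lesssim c_{xy}\rho_{xy}$. Finally, \eqref{eq:dynkin} and Lemma~\ref{lem:apriori} give $\tot{\cL\Psi}\le8\sum_iM_{w_i}\lesssim Z$.
\end{proof}

We next show that a weight is rarely undecided if it is concentrated on vertices that rarely disagree.

\begin{lemma}\label{lem:undecided}
Let $w$ be a weight, let $i\in V$, let $L\geq\ell$, and let $\chi$ be a $\{0,1\}$-valued function of the state. Suppose that $\tot{\chi\,|\xi_z-\xi_i|}\le L$ for every $z\in I$ with $w(z)\geq Z^{-6}$. Then the expected time during which $\chi=1$ and $w$ is undecided is at most $C\ell L$.
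\end{lemma}
\begin{proof}
Let $U=\{z\in I\mid w(z)\geq Z^{-6}\}$. If $w$ is undecided then, by (P4),
\[
M_w<|\Lambda_w-\xi_i\Lambda_w(\one)|\lesssim\sum_zw(z)\big(\ell g_z+\pi_z\alpha_z|\xi_z-\xi_i|\big).
\]
By~\eqref{eq:vol}, $\sum_{z\notin U}w(z)\pi_z\le4Z^{-4}\le4M_w/Z$. Since $Z$ is large, it follows that
\[
M_w\lesssim\ell\sum_zw(z)g_z+\sum_{z\in U}w(z)\pi_z\alpha_z|\xi_z-\xi_i| .
\]
So the expected time in question is at most $(CL/M_w)\sum_zw(z)(\tot{g_z}+\pi_z\alpha_z)\le C\ell L$.
\end{proof}

\subsection{Applications of Lemmas~\ref{lem:flat} and~\ref{lem:undecided}}

For $x,y\in V$, let $D(x,y)=\tot{|\xi_x-\xi_y|}$ be the expected time for which $x$ and $y$ disagree. This is a pseudometric, and $D(x,y)\le R$ for every edge $xy\notin H_R$. We use it to define our weights.

\begin{lemma}\label{lem:cost}
There exists $R\in[\ell^2,Z^{1/4}]$ with $X(R)\lesssim Z$.
\end{lemma}
\begin{proof}
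Let $R\geq\ell^2$. For $i\in I$, define
\[
w_i(y)=\frac{e^{-D(i,y)/(R\ell^2)}}{\sum_{k\in I}e^{-D(k,y)/(R\ell^2)}}.
\]
These weights sum to~$1$ and satisfy the hypotheses of Lemma~\ref{lem:flat}. Let $W$ be as in that lemma.

If $z\in I$, the denominator of $w_i(z)$ is at least~$1$. So $w_i(z)\geq Z^{-6}$ implies $D(i,z)\le6R\ell^3$. By Lemma~\ref{lem:undecided} with $\chi=1$, each $w_i$ is undecided for expected time at most $CR\ell^4$. Since the weights sum to~$1$, we have $\tot{1-W_y}\le CR\ell^4$ for every $y\in V$. Thus the quantities $s_{xy}=\tot{\rho_{xy}(1-\min\{W_x,W_y\})}$ satisfy
\[
s_{xy}\le\min\{\tot{\rho_{xy}},\,CR\ell^4\}.
\]
We have $|W_x-W_y|\le1-\min\{W_x,W_y\}$, so (P6) and Lemma~\ref{lem:flat} give
\[
X(R)=\sum_{xy\in H_R}c_{xy}\big(\tot{\rho_{xy}\min\{W_x,W_y\}}+s_{xy}\big)\lesssim Z+\sum_{xy\in H_R}c_{xy}s_{xy}.
\]
Edges of $H_{R\ell^5}$ have $s_{xy}\lesssim\tot{\rho_{xy}}/\ell$, so by Lemma~\ref{lem:apriori} they contribute $O(Z)$ to the last sum. The other edges contribute at most $X(R)-X(R\ell^5)$. So for some $C_1\geq1$ depending only on~$r$, we have $X(R)\le C_1\big(Z+X(R)-X(R\ell^5)\big)$. Equivalently,
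\[
X(R\ell^5)\le Z+(1-1/C_1)X(R).
\]
Apply this $k=\lceil C_1\log\ell\rceil$ times, starting from $R=\ell^2$. We obtain $X(\ell^{2+5k})\le C_1Z+X(\ell^2)/\ell\lesssim Z$. Since $Z$ is large, $\ell^{2+5k}\le Z^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:patch}
There is a constant $Z_0$, depending only on~$r$, such that if $Z\geq Z_0$, the expected total time for which a $Z$-patch $Q$ contains both types is at most $CZ$.
\end{lemma}
\begin{proof}
Take $R$ from Lemma~\ref{lem:cost}, and let $w(y)=\exp(-\min_{x\in Q}D(x,y)/(R\ell^2))$. Apply Lemma~\ref{lem:flat} to this single weight, so that $W_y=w(y)\psi'_w(\Lambda_w)$. We get
\begin{equation}\label{eq:single}
\sum_y\tot{W_yg_y}\lesssim Z+X(R)\lesssim Z .
\end{equation}
Call an edge \emph{discordant} if its ends have different types. Let $\chi$ be the indicator that no $R$-barrier inside $Q$ is discordant. We divide the states in which $Q$ contains both types into three cases.

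\smallskip\noindent\textbf{Case 1: $\chi=0$.} By (Q2), edges inside $Q$ have $c_{xy}\geq1/2$. So the expected time in this case is at most $2X(R)\lesssim Z$.

\smallskip\noindent\textbf{Case 2: $\chi=1$ and $w$ is not undecided.} By (Q1), some edge $xy$ inside $Q$ is discordant, and we have $W_x=W_y=1$. Applying (P6) to this edge gives $\sum_zW_zg_z\geq1/C$. By~\eqref{eq:single}, the expected time in this case is $O(Z)$.

\smallskip\noindent\textbf{Case 3: $\chi=1$ and $w$ is undecided.} If $w(z)\geq Z^{-6}$, then $D(x,z)\le6R\ell^3$ for some $x\in Q$. Join $x$ to $o$ by a path as in (Q1). When $\chi=1$, the barriers on this path are not discordant. Each of its other edges is discordant for expected time at most~$R$. Hence $\tot{\chi\,|\xi_z-\xi_o|}\le6R\ell^3+R\sqrt Z$. By Lemma~\ref{lem:undecided}, the expected time in this case is $O(\ell Z^{3/4})=O(Z)$.
\end{proof}

\section{Absorption time}\label{sec:abs}

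It remains to cover the graph economically by patches.

\begin{lemma}\label{lem:cover}
There is a family of $Z_o$-patches $Q_o$, with each $Z_o\geq Z_0$ and $\sum_oZ_o\lesssim n$, such that every edge of $G$ lies inside one of them.
\end{lemma}
\begin{proof}
Let $(S_o)_{o\in V}$ be independent exponential random variables with rate $\omega=(\log\gamma)/16$. Writing $\dist$ for graph distance, define
\[
\Delta_o(x)=\max_{z\in V}\big(S_z-\dist(z,x)\big)-\big(S_o-\dist(o,x)\big),\qquad f_o(x)=\gamma^{-\Delta_o(x)/2}.
\]
The function $\Delta_o$ is non-negative and changes by at most $2$ along an edge, so $f_o$ is smooth. The \emph{cell} of $o$ is $\{x\mid\Delta_o(x)=0\}$. For each non-empty cell, let $Q_o$ consist of the cell and its neighbours. The cells cover~$V$, so every edge lies inside some~$Q_o$. Let
\[
Z_o=Z_0+(S_o+1)^2+\sum_xf_o(x)^{1/4}.
\]

Suppose $x$ is in the cell of~$o$. Comparing with $z=x$ gives $\dist(o,x)\le S_o$. By the triangle inequality, every shortest path from $o$ to $x$ lies in the cell. This proves (Q1). Property (Q2) holds because $f_o\geq1/\gamma$ on $Q_o$, and (Q3) holds by definition.

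Conditioning on all the variables except $S_o$ shows that $\Pr(\Delta_o(x)\le s)\le e^{\omega s}\,\Pr(\Delta_o(x)=0)$ for $s\geq0$. Almost surely $x$ lies in exactly one cell, so $\sum_o\Pr(\Delta_o(x)\le s)\le e^{\omega s}$. Since $f_o^{1/4}=e^{-2\omega\Delta_o}$,
\[
\E\sum_of_o(x)^{1/4}=\int_0^\infty2\omega e^{-2\omega s}\sum_o\Pr(\Delta_o(x)\le s)\,ds\le2 .
\]
Thus $\E\sum_oZ_o\lesssim n$, and some outcome has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By exchanging the types, we may assume that $r>1$. The case $n\le2$ is trivial. Until absorption some edge is discordant, so one of the patches of Lemma~\ref{lem:cover} contains both types. By Lemma~\ref{lem:patch}, the expected duration of the continuous-time process is at most $C\sum_oZ_o\lesssim n$. The expected number of steps is $n$ times this.
\end{proof}

\section{The cycle}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
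The mutants always form an arc. The ratio between the probabilities that the arc grows and shrinks is $2r/(r+1)$ when it has one vertex, $(r+1)/2$ when it has $n-1$ vertices, and $r$ in between. Each ratio is at least $2r/(r+1)$. By comparison with gambler's ruin, fixation has probability at least $(r-1)/(2r)$. So the expected number of steps at which the arc grows is at least $(n-1)(r-1)/(2r)$. At each step it grows with probability at most $2/n$, and the result follows.
\end{proof}

\section{Mixed updating}

We run the $\mu$-mixed process in continuous time, with steps occurring at rate~$n$. For adjacent vertices $x$ and~$y$, let
\[
k(y,x)=\frac\mu{d(x)}+\frac{1-\mu}{d(y)} .
\]
Let $r\geq1$. The rate at which $y$ copies $x$ lies in $[k(y,x),\,rk(y,x)]$ if $x$ is a mutant, and in $[k(y,x)/r,\,k(y,x)]$ otherwise.

Let $G_\infty$ be the tree obtained from a path $(x_i)_{i\in\mathbb Z}$ by attaching $(i\bmod3)$ leaves to each~$x_i$. We first show that the rates $k$ have a preferred direction on this tree.

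\begin{lemma}\label{lem:U}
Let $\mu\in(0,1)\setminus\{1/2\}$. After reversing the indexing if necessary, there are $r_0>1$, $\beta>1$ and a positive function $U$ on $G_\infty$ such that $U(x_{i+3})=\beta U(x_i)$ for all~$i$ and
\[
\sum_xk(y,x)\big(rU(x)-U(y)/r\big)\le0\qquad\text{for all $y$ and all $r\in[1,r_0]$.}
\]
\end{lemma}
\begin{proof}
Let $b_1,b_2,b_3$ be $1/2,1/3,1/4$. Expanding the products gives
\[
\prod_{i=0}^2k(x_i,x_{i+1})-\prod_{i=0}^2k(x_{i+1},x_i)=\pm\mu(1-\mu)(2\mu-1)(b_1-b_2)(b_2-b_3)(b_3-b_1)\ne0 .
\]
Choose positive numbers $s_i$ with $k(x_i,x_{i+1})s_i=k(x_i,x_{i-1})s_{i-1}$. Then $s_{i+3}=\beta^2s_i$ for some positive $\beta\neq1$, and by choosing the direction of the indexing we may assume that $\beta>1$. The function $x_i\mapsto\sum_{j<i}s_j$ is strictly increasing and is harmonic for the rates $k$ along the path. Let $U(x_i)$ be its square root, and give each leaf at $x_i$ the value $(1+\zeta)U(x_i)$.

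Up to scaling, there are only finitely many inequalities to check. By strict concavity of the square root, they all hold strictly when $r=1$ and $\zeta>0$ is small. They therefore hold for all $r$ close to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $N\geq1$. Take the subtree consisting of $x_0,\dots,x_{3N}$ and their leaves, add a mirror image of it, and join $x_{3N}$ to its image. The resulting tree has $n=12N+2$ vertices.

Since it is a tree, there are positive numbers $m_y$ with $m_yk(y,x)=m_xk(x,y)$ on every edge, and these are mirror-symmetric. The sum $\sum_ym_y\xi_y$ is a submartingale. Start with a single mutant at a vertex of the mirror image that maximises~$m_y$. By optional stopping, fixation has probability at least $1/n$.

Let $\tau$ be the first time at which $x_1$ is a mutant, and let $z_y(s)=\Pr(\xi_y(s)=1,\ s<\tau)$. Let $Y$ consist of $x_2,\dots,x_{3N-1}$ and their leaves. For $y\in Y$, the rates $k(y,\cdot)$ are the same as in $G_\infty$, and
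\[
\cL\xi_y\le\sum_xk(y,x)\big(r\xi_x(1-\xi_y)-\xi_y(1-\xi_x)/r\big)\le\sum_xk(y,x)(r\xi_x-\xi_y/r).
\]
Hence $z_y'\le\sum_xk(y,x)(rz_x-z_y/r)$. Also $z_y(0)=0$ on~$Y$, $z_{x_1}=0$ and $z_{x_{3N}}\le1$. The off-diagonal coefficients of this linear system are non-negative. So Lemma~\ref{lem:U} and the comparison principle give $z_y(s)\le U(y)/U(x_{3N})$ for all $y\in Y$ and $s\geq0$.

Before time~$\tau$, the only neighbour of $x_1$ that can be a mutant is~$x_2$. It follows that $\Pr(\tau\le s)\le C_2s\beta^{-N}$, where $C_2$ depends only on~$\mu$. Fixation cannot occur before~$\tau$. So with probability at least $1/(2n)$, the process has not absorbed by time $\beta^N/(2C_2n)$. A uniformly random initial mutant is at our chosen vertex with probability $1/n$, and the result follows.
\end{proof}

\end{document}
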